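\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}

\title{Low-Rank Matrix Recovery: Nuclear Norm Minimization\\ Below the Gaussian Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of linear measurements from which nuclear norm minimization recovers a typical $n\times n$ matrix of rank $r$. With standard Gaussian measurements and $r\ll n$ there is a sharp threshold at $6rn$, three times the number of degrees of freedom, and many other ensembles share this threshold. It is natural to ask whether it is a limit of the convex program, which no choice of measurements can overcome. We show that it is not. Adding a Kronecker-structured component to each Gaussian measurement matrix gives exact recovery from $5.94\,rn$ measurements at every rank up to a small constant multiple of $n$. In rank one, a design based on octonion multiplication needs only $5n$ measurements. We also show that design cannot close the gap to the degrees of freedom: every linear map needs at least $(3r-2)n(1-o(1))$ measurements when $r\ll n$, and at least $(1-(1-\rho)^3-o(1))n^2$ when $r/n\to\rho$. The recovery guarantees are obtained by bounding the distance from a Gaussian vector to a cone of subgradients.
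\end{abstract}

\textbf{Keywords}: Measurement design; nuclear norm; phase transition; Gaussian distance; partial trace.

\section{Introduction}

Low-rank matrix recovery is the task of reconstructing a matrix of small rank from fewer linear measurements than it has entries. It arises in system identification, collaborative filtering, imaging and quantum tomography. Given a linear map $\cA:\R^{n\times n}\to\R^m$ and the measurements of an unknown matrix $X^\star$ of rank $r$, the standard convex approach \cite{RFP} is to solve
\begin{equation}\label{eq:nnm}
\min_{X}\ \|X\|_* \quad\text{subject to}\quad \cA(X)=\cA(X^\star),
\end{equation}
where $\|X\|_*$ is the sum of the singular values.

If the measurement matrices have independent standard Gaussian entries, the performance of \eqref{eq:nnm} is known exactly. For $r/n\to\rho$ the probability of recovery jumps from zero to one as $m/n^2$ crosses a value $M(\rho)$, the minimax risk of singular value soft thresholding \cite{ALMT,DG,DGM}. For $r\ll n$ the threshold is $(6+o(1))rn$ \cite{CR,CRPW,DGM,OH}. Rank minimization needs only $r(2n-r)+1$ measurements \cite{ENP}, so the relaxation costs a factor of three. These results do not say whether the factor is due to the program or to the Gaussian ensemble. Can some other map $\cA$, chosen without knowledge of $X^\star$, lower the threshold of \eqref{eq:nnm}? Can it lower the threshold to the number of degrees of freedom? To our knowledge both questions have been open. The best constant over all maps was known only to lie between $2$ and $6$, with neither endpoint excluded.

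\subsection{Our contributions}

We answer the first question affirmatively and the second negatively. The signal model is that of \cite{DGM}: $X^\star=U\Sigma V^T$, where $U,V\in\R^{n\times r}$ are independent and uniformly distributed among matrices with orthonormal columns. We allow any positive diagonal $\Sigma$, since it has no effect on recovery. The \emph{success probability} of $\cA$ is the probability that $X^\star$ is the unique solution of \eqref{eq:nnm}. A guarantee in this model holds for each fixed matrix of rank $r$ once $\cA$ is composed with random rotations on the left and on the right.

Let $m^\star$ denote the number of measurements needed by the best linear map to reach success probability $1-o(1)$. For $r\ll n$ our results read
\begin{equation}\label{eq:summary}
\Bigl(3-\frac2r-o(1)\Bigr)rn\ \le\ m^\star\ \le\ \lceil 5.94\,rn\rceil,\qquad\text{and}\qquad m^\star\le 5n\ \text{ if } r=1.
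\end{equation}
The general upper bound (Theorem \ref{thm:main}) is attained by independent Gaussian measurement matrices whose covariance has just two distinct eigenvalues. The rank-one bound (Theorem \ref{thm:rankone}) combines $3n$ structured measurements with $2n$ standard Gaussian ones. The lower bound (Theorem \ref{thm:lower}) follows from a non-asymptotic inequality valid for all $n$, $r$ and $\cA$.

We do not determine the optimal constant in \eqref{eq:summary}. The upper bounds are asymptotic, and we make no claim about their usefulness at moderate problem sizes.

\subsection{Related work}

The constant $6$ appears in the work of Oymak and Hassibi \cite{OH}, Chandrasekaran et al.\ \cite{CRPW}, and Cand\`es and Recht \cite{CR}. Donoho, Gavish and Montanari \cite{DGM} identified the full curve $M(\rho)$ experimentally, and Amelunxen et al.\ \cite{ALMT} proved that the transition is sharp. Our upper bounds use the method of \cite{CRPW,OH,Sto}, in which Gordon's theorem \cite{Gor} is combined with a bound on the distance from a Gaussian vector to the cone generated by the subdifferential.

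Work on other ensembles has mostly established universality. Oymak and Tropp \cite{OT} show that matrices with independent standardized entries have the Gaussian threshold under mild conditions. Abbasi, Salehi and Hassibi \cite{ASH} give conditions under which the threshold depends only on the first two moments of a measurement. Theorem \ref{thm:main} shows that the isotropic covariance is not the best one, even though the signal model is invariant under rotations. For $\ell_1$ minimization, many deterministic matrices were observed to match the Gaussian threshold \cite{MJGD}, and the threshold of a correlated Gaussian design depends on the sign pattern of the signal \cite{Hua}.

The Gaussian threshold is known to be improvable when the problem is changed. One may replace the decoder \cite{RG}, design the measurements to exploit a positivity constraint \cite{BDK,DT}, or let $\cA$ depend on $X^\star$, in which case $r(r+1)/2$ measurements suffice \cite{FNP}. We keep the program \eqref{eq:nnm} and use no information about the signal beyond its rank. The lower bounds for arbitrary maps that we know of are dimension counts (see \cite{CRPW}), which do not distinguish \eqref{eq:nnm} from rank minimization.

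\subsection{Paper outline}

Section \ref{sec:background} collects the facts that we need about the nuclear norm and Gaussian distances. Section \ref{sec:designs} presents the two designs and their guarantees, and Section \ref{sec:limits} proves the lower bound. Section \ref{sec:conclusions} lists some remaining questions. The distance estimates are proved in the Appendix.

\section{Background on Nuclear Norm Recovery}\label{sec:background}

We write $\|\cdot\|$ for the spectral norm of a matrix or the Euclidean norm of a vector, $\|\cdot\|_F$ for the Frobenius norm, and $\cP_{\cL}$ for the orthogonal projection onto a subspace $\cL$. In the proofs, a random quantity is called $o(1)$ if for every $\eta>0$ there is $\rho>0$ such that the probability that it exceeds $\eta$ in absolute value tends to zero as $n\to\infty$, uniformly over $1\le r\le\rho n$.

\subsection{Subgradients and exact recovery}

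The tangent space to the manifold of rank-$r$ matrices at $X^\star=U\Sigma V^T$ is $T=\{UP^T+QV^T: P,Q\in\R^{n\times r}\}$. It has dimension $r(2n-r)$, and
\begin{equation}\label{eq:PT}
\cP_{T^\perp}Z=(I-UU^T)Z(I-VV^T),\qquad
\|\cP_TZ\|_F^2=\|ZV\|_F^2+\|Z^TU\|_F^2-\|U^TZV\|_F^2 .
\end{equation}
The subdifferential of the nuclear norm at $X^\star$ consists of the matrices $Y$ with $\cP_TY=UV^T$ and $\|\cP_{T^\perp}Y\|\le1$ \cite{Wat}. It generates the cone
\[
\cK=\{Y:\ \cP_TY=\lambda UV^T\ \text{and}\ \|\cP_{T^\perp}Y\|\le\lambda\ \text{ for some }\lambda\ge0\}.
\]
Let $\cC=\{Z:\langle Z,Y\rangle\le0\text{ for all }Y\in\cK\}$ be the polar cone. If $Z\notin\cC$ then $\|X^\star+Z\|_*>\|X^\star\|_*$, so $X^\star$ is recovered whenever $\ker\cA\cap\cC=\{0\}$. Conversely, if $X^\star$ solves \eqref{eq:nnm}, the range of the adjoint $\cA^*$ contains a subgradient at $X^\star$.

Recovery does not depend on $\Sigma$. To see this, let $X'=U\Sigma'V^T$ and suppose that $\|X'+Z\|_*\le\|X'\|_*$ for some nonzero $Z\in\ker\cA$. For small $a>0$ we then have $\|X^\star+aZ\|_*\le\|X^\star-aX'\|_*+a\|X'\|_*=\|X^\star\|_*$, so $X^\star$ is not recovered either.

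\subsection{The Gaussian distance of a design}

Both of our designs have the following form. Let $\cE$ be a subspace of $\R^{n\times n}$, and let $\Phi$ be a linear map from a Euclidean space onto $\R^{n\times n}$. We measure
\begin{equation}\label{eq:design}
\cA(X)=\bigl(\cP_{\cE}X,\ \langle\Phi(\Gamma_1),X\rangle,\dots,\langle\Phi(\Gamma_k),X\rangle\bigr),
\end{equation}
where $\Gamma_1,\dots,\Gamma_k$ are independent standard Gaussian vectors. This amounts to $\dim\cE+k$ scalar measurements. For a further standard Gaussian vector $\Gamma$, the \emph{Gaussian distance} of the design at $(U,V)$ is the random variable
\[
D=\inf\{\|\Gamma-\Gamma'\|:\ \Phi(\Gamma')\in\cK+\cE\}.
\]
The next statement is the standard bound of \cite{CRPW}, adapted to \eqref{eq:design}.

\begin{proposition}\label{prop:gordon}
Fix $U,V,\cE,\Phi$. If $\mathbb P(D\le D_0)\ge1/2$ and $\sqrt k\ge D_0+2$, then the map \eqref{eq:design} recovers $X^\star$ with probability at least $1-\exp(-(\sqrt k-D_0-2)^2/2)$.
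\end{proposition}

We also record the known Gaussian threshold in the form needed for comparison.

\begin{proposition}\label{prop:baseline}
For every $b<6$ there is $\rho>0$ such that, uniformly over $1\le r\le\rho n$, the probability that $\lceil brn\rceil$ standard Gaussian measurements recover $X^\star$ tends to zero as $n\to\infty$.
\end{proposition}

Both propositions are proved in Section \ref{sec:tools}.

\section{Measurement Designs Below the Gaussian Threshold}\label{sec:designs}

\subsection{Motivation}

Let $G$ be an $n\times n$ matrix with independent $\cN(0,1/n)$ entries. To move $G$ into $\cK$ one cancels $\cP_TG$, at a cost of about $2r$ in squared Frobenius norm, and inserts $\lambda UV^T$ with $\lambda\approx\|G\|\approx2$, at a cost of about $4r$. This is the origin of the constant $6$. A smaller $\lambda$ could be used after clipping the largest singular values of $G$, but clipping at any fixed level below $2$ costs order $n$, which is prohibitive when $r\ll n$. At a fixed rank fraction $\epsilon$, clipping does pay. Lowering the edge by $a$ costs order $a^{7/2}r/\epsilon$ and saves about $4ar$, for a net saving of order $\epsilon^{2/5}r$.

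Our first design makes a problem of very low rank resemble one of rank fraction $\epsilon$. If $n=st$, the partial trace over $\R^t$ maps a typical matrix of rank $r$ on $\R^s\otimes\R^t$ to an $s\times s$ matrix of rank $p=tr$, provided $p\le s$. The product of size and rank is unchanged, while $p/s$ can be chosen freely. The partial trace alone does not determine $X^\star$, so we add a weak isotropic component to every measurement. We will see that this costs $O(\epsilon^{1/2}r)$, which is less than the saving when $\epsilon$ is small.

\subsection{Our design for general rank}\label{sec:kron}

\begin{enumerate}
\item \textbf{[Input]:} The size $n$, the rank $r$, the number of measurements $m$, and parameters $\epsilon\in(0,1)$ and $\sigma>0$.
\item \textbf{[Factoring]:} Put $s=\lfloor\sqrt{rn/\epsilon}\rfloor$ and $t=\lfloor n/s\rfloor$. For $H\in\R^{s\times s}$, let $H^\uparrow$ be the matrix $H\otimes I_t$, padded with zero rows and columns to size $n\times n$.
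\item \textbf{[Sampling]:} For $i=1,\dots,m$, draw $H_i\in\R^{s\times s}$ with $\cN(0,1/s)$ entries and $G_i\in\R^{n\times n}$ with $\cN(0,1/n)$ entries, all independent.
\item \textbf{[Output]:} The map with coordinates $\cA(X)_i=\langle H_i^\uparrow+\sigma G_i,X\rangle$.
\end{enumerate}
This is \eqref{eq:design} with $\cE=\{0\}$, $\Gamma=(\sqrt s\,H,\sqrt n\,G)$ and $\Phi(\Gamma)=H^\uparrow+\sigma G$.

\begin{theorem}\label{thm:main}
There is $\rho_0>0$ such that the following holds as $n\to\infty$, uniformly over $1\le r\le\rho_0n$. With $\epsilon=1/2500$, $\sigma^2=1/40$ and $m=\lceil5.94\,rn\rceil$, the design above recovers $X^\star$ with probability tending to one. The same number of standard Gaussian measurements recovers $X^\star$ with probability tending to zero.
\end{theorem}

\paragraph{Remark.} The probability is over both the design and $(U,V)$. By averaging, there is also a deterministic map of this size whose success probability tends to one.

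\subsection{Proof of Theorem \ref{thm:main}}

Let $\nu$ be the quarter-circle law, with density $\pi^{-1}\sqrt{4-x^2}$ on $[0,2]$. The main estimate is the following.

\begin{proposition}\label{prop:kron}
Fix $\epsilon\in(0,1)$, $\sigma>0$, $0<\ell<w$ and $0<c<\lambda$, and put
\[
\beta=\frac{\sigma^2}{1+\sigma^2},\qquad
\gamma=\int\frac{w\,d\nu(x)}{w^2-\min(x,\ell)^2},\qquad
\theta=\beta\Bigl(\sqrt\gamma+\sqrt{\frac{\epsilon}{w-\ell}+\frac\epsilon w}\Bigr)^2 .
\]
Suppose that
\begin{equation}\label{eq:conditions}
\theta<w-c\qquad\text{and}\qquad
w+\sigma^2\Bigl[\gamma+\frac{\epsilon}{w-c-\theta}\Bigl(1+\frac{\theta}{w-\ell}\Bigr)\Bigr]<\lambda .
\end{equation}
Then, for random $(U,V)$, the design of Section \ref{sec:kron} satisfies $D^2/(rn)\le J+o(1)$, where
\begin{equation}\label{eq:J}
J=(2+3\epsilon)+c^2+\frac1{\sigma^2}\Bigl[(\lambda-c)^2+\frac{\lambda c\,\epsilon}{(1-\sqrt\epsilon)^2}\Bigr]+\frac1\epsilon\int(x-\ell)_+^2\,d\nu(x).
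\end{equation}
\end{proposition}

The proof is in Section \ref{sec:kronproof}. There the singular values of a block of $H$ are clipped at $\ell$, and the Kronecker component supplies a share $c$ of the amplitude $\lambda$. Two effects have to be controlled. First, after $U$ and $V$ are reshaped into $s\times p$ matrices their Gram matrices differ, and the isotropic component must absorb the difference. Second, every change to $H$ is repeated $t$ times in $H^\uparrow$, so it affects a positive fraction of the spectrum on $T^\perp$. Condition \eqref{eq:conditions} keeps that spectrum below $\lambda$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\ell=2\cos\varphi$ and $w=2\cos\psi$ with $\varphi=0.34$ and $\psi=0.29$, and take $c=1.873$ and $\lambda=1.951$. Then $1.9164<w<1.9165$, $w-\ell>0.0309$ and $2-\ell<0.1145$. The substitution $x=2\cos\alpha$ gives
\[
\gamma=\frac1\pi\Bigl[(\pi-2\varphi)\cos\psi+\sin\psi\,\log\frac{\sin(\varphi+\psi)}{\sin(\varphi-\psi)}\Bigr]+\frac{2\varphi-\sin2\varphi}{\pi}\cdot\frac{w}{w^2-\ell^2}<0.9755+0.2653<1.241 .
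\]
Since $\beta=1/41$, we get $\theta<1.51/41<0.037$ and $w-c-\theta>0.0064$. The left side of the second inequality in \eqref{eq:conditions} is therefore less than
\[
1.9165+\frac1{40}\Bigl[1.241+\frac{0.0004\cdot2.2}{0.0064}\Bigr]<1.951 .
\]
The density of $\nu$ is at most $\frac2\pi\sqrt{2-x}$, so
\begin{equation}\label{eq:clip}
\int(x-\ell)_+^2\,d\nu(x)\le\frac{32}{105\pi}(2-\ell)^{7/2}.
\end{equation}
Bounding the four terms of \eqref{eq:J} in order,
\[
J<2.0012+3.5082+0.3043+0.1233=5.937 .
\]
By Proposition \ref{prop:kron}, if $\rho_0$ is small enough then $D^2\le5.938\,rn$ with probability tending to one. Hence, for $(U,V)$ outside a set of vanishing probability, this event has conditional probability at least $1/2$. Proposition \ref{prop:gordon} with $k=\lceil5.94\,rn\rceil$ proves the first claim. The second claim is Proposition \ref{prop:baseline}.
\end{proof}

\paragraph{Remark.} No numerical evaluation is needed to see that some constant below $6$ is attainable. For small $a>0$ take $\ell=2-2a$, $w=2-a$, $\epsilon=a^{9/4}$ and $\sigma^2=a^{9/8}$. Then $\gamma=O(1)$ and $\theta=O(\sigma^2)$, so \eqref{eq:conditions} holds with $c=w-\theta-\sigma^2$ and $\lambda=w+O(\sigma^2)$. By \eqref{eq:J} and \eqref{eq:clip}, $J=6-4a+O(a^{9/8})$.

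\subsection{A larger gain in rank one}\label{sec:oct}

In rank one we can use subspaces that contain many orthogonal matrices. Left multiplication by octonions is a linear map $b\mapsto L_b$ from $\R^8$ to $\R^{8\times8}$ with $\|L_by\|=\|b\|\|y\|$ for all $b,y\in\R^8$ \cite{Baez}. Split the $n$ coordinates into $\lfloor n/8\rfloor$ blocks of size eight and at most seven singletons. Let $\cE_0$ be the $n$-dimensional space of block-diagonal matrices whose blocks have the form $L_b$, with arbitrary scalars on the singletons. Draw six independent Haar orthogonal matrices $O_j,O_j'$, $j=1,2,3$, and use \eqref{eq:design} with
\[
\cE=\sum_{j=1}^3O_j^T\cE_0\,O_j',\qquad\Gamma=\sqrt n\,G,\qquad\Phi(\Gamma)=G,\qquad k=2n .
\]

\begin{theorem}\label{thm:rankone}
Let $r=1$. This design uses at most $5n$ measurements, and it recovers $X^\star$ with probability tending to one as $n\to\infty$.
\end{theorem}

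The proof is in Section \ref{sec:octproof}.

\section{Limits of Measurement Design}\label{sec:limits}

We now show that no design reaches the number of degrees of freedom once $r\ge3$ and $r/n$ is bounded away from one.

\begin{theorem}\label{thm:lower}
If a linear map $\cA:\R^{n\times n}\to\R^m$ has success probability $q>0$ at rank $r$, then
\[
m\ \ge\ (r-1)(2n-r)+q\,\frac{r(n-r+1)^2}{n}.
\]
\end{theorem}

\begin{proof}
We first show that $\cA$ is injective on $T$ for almost every $(U,V)$. Since recovery does not depend on $\Sigma$, the recovered matrices form a set of positive measure in the manifold of rank-$r$ matrices. The map $\cA$ is one-to-one on this set, because each of its elements is the unique solution of \eqref{eq:nnm}. At a point $PQ^T$ of the manifold, the rank of $\cA|_T$ is the rank of $(P',Q')\mapsto\cA(P'Q^T+PQ'^T)$, whose minors are polynomials in $(P,Q)$. This rank therefore takes its maximal value on an open set of full measure. Suppose that the maximal value is less than $\dim T$. By the constant rank theorem, $\cA$ is then locally a coordinate projection with fibers of positive dimension. A measurable set that meets each fiber at most once is null by Fubini's theorem, which is a contradiction.

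Let $\cL$ be the range of $\cA^*$, and let $u_i,v_i$ be the columns of $U,V$. Let $T_i\subset T$ be the tangent space at $\sum_{j\ne i}u_jv_j^T$, and define
\[
N_i=\{Z\in T_i:\ u_j^TZv_j=0\text{ for all }j\ne i\},\qquad \cL_i=\cL\cap N_i^\perp,\qquad \cL'=\bigcap_{i=1}^r\cL_i .
\]
We have $\dim N_i=(r-1)(2n-r+1)-(r-1)=(r-1)(2n-r)$. Almost surely $\cA$ is injective on $N_i$, and then
\[
\dim\cL_i=\dim\cL-\dim N_i\le m-(r-1)(2n-r).
\]

If $X^\star$ is recovered, $\cL$ contains a subgradient $Y$. It satisfies $\|Y\|_F\le\sqrt n$ because $\|Y\|\le1$. Moreover $\cP_{T_i}Y=\sum_{j\ne i}u_jv_j^T$ is orthogonal to $N_i$ for every $i$, so $Y\in\cL'$. Thus $r=\langle Y,UV^T\rangle\le\sqrt n\,\|\cP_{\cL'}(UV^T)\|_F$, and consequently
\[
qr^2\le n\,\E\|\cP_{\cL'}(UV^T)\|_F^2 .
\]
Changing the sign of one $u_j$ preserves the law of $(U,V)$ and leaves $\cL'$ unchanged. The cross terms in the expansion of the square therefore have mean zero, and
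\[
\E\|\cP_{\cL'}(UV^T)\|_F^2=\sum_{i=1}^r\E\|\cP_{\cL'}(u_iv_i^T)\|_F^2\le\sum_{i=1}^r\E\|\cP_{\cL_i}(u_iv_i^T)\|_F^2 .
\]
The space $\cL_i$ depends only on the pairs $(u_j,v_j)$ with $j\ne i$. Given these pairs, $u_i$ and $v_i$ are independent and uniform on the unit spheres of two subspaces of dimension $n-r+1$. The covariance of $u_iv_i^T$ is then $(n-r+1)^{-2}$ times an orthogonal projection, so the conditional mean of the $i$-th term is at most $\dim\cL_i/(n-r+1)^2$. Combining the bounds,
\[
qr^2\le nr\,\frac{m-(r-1)(2n-r)}{(n-r+1)^2},
\]
which is the claim.
\end{proof}

For $q\to1$ and $r\ll n$ this gives the lower bound in \eqref{eq:summary}. For $q\to1$ and $r/n\to\rho\in(0,1)$ it gives
\[
\liminf\frac{m}{n^2}\ \ge\ \rho(2-\rho)+\rho(1-\rho)^2=1-(1-\rho)^3,
\]
whereas the degrees of freedom give $1-(1-\rho)^2$. At $\rho=0.1$, for example, the degrees of freedom give $0.190$, Theorem \ref{thm:lower} gives $0.271$, and the Gaussian threshold is $M(0.1)\approx0.351$ \cite{DGM}.

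\section{Conclusions}\label{sec:conclusions}

The Gaussian phase transition is not a fundamental limit of nuclear norm minimization. At low rank it can be lowered by changing only the covariance of the measurements. Part of the gap between nuclear norm minimization and rank minimization is nevertheless intrinsic to the relaxation: when $1\ll r\ll n$, the best possible ratio between the number of measurements and the degrees of freedom lies between $1.5$ and $2.97$.

The exact value of this ratio remains open. It would also be interesting to know whether Gaussian measurements become optimal once the rank fraction is large enough, and how the designs above behave in the presence of noise.

\section{Appendix}

Section \ref{sec:tools} proves the background propositions and a bound on the norm of a matrix plus Gaussian noise. Sections \ref{sec:kronproof} and \ref{sec:octproof} estimate the Gaussian distances of the two designs. We freely use Gaussian concentration for Lipschitz functions, the quarter-circle law, and the usual bounds on the extreme singular values of Gaussian matrices \cite{DS}.

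\subsection{Gaussian comparison tools}\label{sec:tools}

\begin{proof}[Proof of Proposition \ref{prop:gordon}]
The adjoint $\Phi^*$ is injective, so $\cC'=\Phi^*(\cC\cap\cE^\perp)$ is a closed cone. It suffices to show that the matrix $A$ with rows $\Gamma_1,\dots,\Gamma_k$ annihilates no unit vector of $\cC'$. Put $f(\Gamma)=\sup\{\langle\Gamma,z\rangle:z\in\cC',\ \|z\|\le1\}$. If $\Phi(\Gamma')\in\cK+\cE$ then $\langle\Gamma',z\rangle\le0$ for all $z\in\cC'$, and hence $f(\Gamma)\le D$. The function $f$ is $1$-Lipschitz, so its variance is at most one and its mean exceeds any median by at most one. Thus $\E f\le D_0+1$.

Gordon's theorem \cite{Gor} states that the minimum of $\|Az\|$ over a closed subset of the unit sphere has mean at least $\E\chi_k$ minus the Gaussian width of the subset. For the unit vectors of $\cC'$ this mean is at least $(\sqrt k-1)-(D_0+1)$. The minimum is a $1$-Lipschitz function of $A$, and concentration completes the proof.
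\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:baseline}]
The statistical dimension of the descent cone is
\[
\delta=n\,\E\bigl[\sup\{\langle G,Z\rangle:Z\in\cC,\ \|Z\|_F\le1\}^2\bigr].
\]
By \cite[Theorem 7.1]{ALMT}, $m<\delta$ standard Gaussian measurements recover $X^\star$ with probability at most $4\exp(-(\delta-m)^2/(16\delta))$. It is therefore enough to show that $\delta\ge(6-o(1))rn$.

Let $k=\lceil\sqrt{rn}\rceil$, and let $(a_i,b_i)_{i\le k}$ be the leading pairs of singular vectors of $\cP_{T^\perp}G$. The corresponding singular values are $2+o(1)$, since $k/n=o(1)$. The matrix
\[
Z=(\cP_TG-UU^TGVV^T)-2UV^T+\frac{2r}{k}\sum_{i\le k}a_ib_i^T
\]
has inner product at most $-2r+2r=0$ with every subgradient, so it lies in $\cC$. Both $\langle G,Z\rangle$ and $\|Z\|_F^2$ equal $(2+4+o(1))r$, which gives the bound on $\delta$.
\end{proof}

For an $N\times N$ matrix $B$ with singular values $x_1,\dots,x_N$, and for $w>\|B\|$, write
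\[
\widetilde B=\begin{pmatrix}0&B\\B^T&0\end{pmatrix},\qquad
\gamma_B(w)=\frac1{2N}\tr(wI-\widetilde B)^{-1}=\frac1N\sum_{i=1}^N\frac{w}{w^2-x_i^2}.
\]
The following lemma is a one-sided, finite-dimensional form of a variational formula from free probability \cite{Leh}.

\begin{lemma}\label{lem:edge}
Fix $w,\sigma>0$. Let the $n\times n$ matrix $B$ be a function of $\cP_TG$ and of random variables, including $U$ and $V$, that are jointly independent of $G$. On the event $\|B\|<w$,
\[
\|\cP_{T^\perp}(B+\sigma G)\|\le w+\sigma^2\gamma_B(w)+o(1).
\]
\end{lemma}

\begin{proof}
Condition on the variables that determine $B$. Then $\cP_{T^\perp}G$ has the law of $\cP_{T^\perp}G'$ for an independent copy $G'$ of $G$, and $\cP_{T^\perp}$ does not increase the spectral norm. By concentration it suffices to prove $\E\|B+\sigma G'\|\le w+\sigma^2\gamma_B(w)$ for fixed $B$.

For unit vectors, $\|xy^T-x'y'^T\|_F^2\le\|x-x'\|^2+\|y-y'\|^2$. The Sudakov--Fernique inequality, which holds for Gaussian processes with equal means \cite{Vit}, gives
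\[
\E\|B+\sigma G'\|\le\E\max_{\|x\|=\|y\|=1}\bigl\{x^TBy+\sigma\langle\xi,(x,y)\rangle\bigr\},\qquad\xi\sim\cN(0,I_{2n}/n).
\]
With $z=(x,y)$ we have $x^TBy=w-\frac12z^T(wI-\widetilde B)z$. Maximizing over all $z\in\R^{2n}$ bounds the expression in braces by $w+\frac{\sigma^2}{2}\xi^T(wI-\widetilde B)^{-1}\xi$, whose mean is $w+\sigma^2\gamma_B(w)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:kron}}\label{sec:kronproof}

Put $p=tr$. Then $s\to\infty$, $p/s=\epsilon+o(1)$ and $st/n=1+o(1)$. We will construct an $s\times s$ matrix $B$ such that, with probability tending to one when $r/n$ is small enough,
\begin{equation}\label{eq:feasible}
\|\cP_{T^\perp}(B^\uparrow+\sigma G)\|\le\lambda .
\end{equation}
Set $Z=B^\uparrow+\sigma G-\lambda UV^T$ and $G'=G-\sigma^{-1}\cP_TZ$. Under \eqref{eq:feasible} we have $B^\uparrow+\sigma G'\in\cK$. Since $sp\le rn$, it follows that
\begin{equation}\label{eq:cost}
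\frac{D^2}{rn}\le\frac{\|H-B\|_F^2}{p}+\frac{\|\cP_TZ\|_F^2}{\sigma^2r}.
\end{equation}

\emph{Part one} [reshaping]: Write $U=U_0(U_0^TU_0)^{-1/2}$ and $V=V_0(V_0^TV_0)^{-1/2}$, where $U_0,V_0\in\R^{n\times r}$ have independent $\cN(0,1/n)$ entries. Let $F\in\R^{r\times r}$ be a further independent matrix with such entries, and put
\[
g_0=GV,\qquad h_0=(I-VV^T)G^TU+VF .
\]
The matrices $U_0,V_0,g_0,h_0$ are independent with $\cN(0,1/n)$ entries, and they depend on $G$ only through $\cP_TG$. The spectral norms of $U-U_0$, $V-V_0$ and $G^TU-h_0$ are $o(1)$.

Index the first $st$ rows of an $n\times r$ matrix $P$ by pairs $(i,a)$ with $i\le s$ and $a\le t$. Define $P^\flat\in\R^{s\times p}$ by $P^\flat_{i,(a,j)}=\sqrt{n/s}\,P_{(i,a),j}$. Then $(B^\uparrow P)^\flat=BP^\flat$, and $\|P^\flat\|_F^2/p$ equals $n/(st)$ times the contribution of the first $st$ rows to $\|P\|_F^2/r$. The matrices $U_0^\flat$, $V_0^\flat$, $g=g_0^\flat$, $h=h_0^\flat$ and $H$ are independent with $\cN(0,1/s)$ entries. The discarded rows of $U_0,V_0,g_0,h_0$ have squared Frobenius norm $o(1)r$.

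Now apply \eqref{eq:PT}, together with $\|U^TZV\|_F^2\ge(\tr U^TZV)^2/r$ and $\tr(U^TGV)=o(1)r$. For any $B$ of bounded spectral norm we obtain
\begin{multline}\label{eq:residual}
\frac{\|\cP_TZ\|_F^2}{r}\le\frac{\|BV_0^\flat+\sigma g-\lambda U_0^\flat\|_F^2+\|B^TU_0^\flat+\sigma h-\lambda V_0^\flat\|_F^2}{p}\\
-\Bigl(\lambda-\frac{\langle U_0^\flat,BV_0^\flat\rangle}{p}\Bigr)^2+o(1).
\end{multline}

Choose orthonormal bases of the left and right copies of $\R^s$, depending only on $U_0$ and $V_0$, in which
\[
U_0^\flat=\begin{pmatrix}S_U\\0\end{pmatrix},\quad
V_0^\flat=\begin{pmatrix}S_V\\0\end{pmatrix},\quad
g=\begin{pmatrix}g_1\\g_2\end{pmatrix},\quad
h=\begin{pmatrix}h_1\\h_2\end{pmatrix},\quad
H=\begin{pmatrix}H_{11}&H_{12}\\H_{21}&H_{22}\end{pmatrix},
\]
with $S_U,S_V$ positive definite of size $p\times p$. In these bases $g,h,H$ still have independent $\cN(0,1/s)$ entries and are independent of $S_U,S_V$.

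The matrices $S_U^2$ and $S_V^2$ are independent Wishart matrices. For $S=S_U$ or $S=S_V$ we have $S\succeq(1-\sqrt\epsilon-o(1))I$ and
\[
\frac{\tr S^2}{p}=1+o(1),\qquad\frac{\|S^2-I\|_F^2}{p}=\epsilon+o(1),\qquad\frac{\|S_U^2-S_V^2\|_F^2}{p}=2\epsilon+o(1).
\]
Put $d=\|S_U-S_V\|_F^2/(2p)$. A Lipschitz function acts on symmetric matrices with the same Lipschitz constant in the Frobenius norm. Applying this to the square root, and using $\|S-I\|_F\le\|S^2-I\|_F$, we get
\begin{equation}\label{eq:gram}
4d\le\frac{\epsilon}{(1-\sqrt\epsilon)^2}+o(1),\qquad
\frac{\tr S_US_V}{p}=1-d+o(1),\qquad
2-\frac{2\tr S}{p}\le\epsilon+o(1).
\end{equation}

\emph{Part two} [the matrix $B$ and its cost]: Let $W$ be obtained from $H_{22}$ by replacing each singular value $x$ with $\min(x,\ell)$. Define
\[
B=\begin{pmatrix}cI_p&B_{12}\\B_{21}&W\end{pmatrix},\qquad
B_{21}=\frac{\sigma^2H_{21}-\sigma g_2}{1+\sigma^2},\qquad
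B_{12}^T=\frac{\sigma^2H_{12}^T-\sigma h_2}{1+\sigma^2}.
\]
The blocks $B_{21},B_{12},W$ are independent, and the first two have independent $\cN(0,\beta/s)$ entries. We insert \eqref{eq:residual} into \eqref{eq:cost} and collect the terms block by block. Each Gaussian quadratic form below equals its conditional mean given $S_U,S_V$, up to $o(1)$.

For the lower right block, the quarter-circle law gives
\[
\frac{\|H_{22}-W\|_F^2}{p}=\frac{1-\epsilon}{\epsilon}\int(\sqrt{1-\epsilon}\,x-\ell)_+^2\,d\nu+o(1)\le\frac1\epsilon\int(x-\ell)_+^2\,d\nu+o(1).
\]

For the lower left block, the entries of $H_{21}-B_{21}$ have variance $(1-\beta)/s$, and corresponding entries of $B_{21}$ and $\sigma g_2$ have covariance $-\beta/s$. Using $\beta/\sigma^2=1-\beta$ and \eqref{eq:gram},
\begin{align*}
\frac{\|H_{21}-B_{21}\|_F^2}{p}+\frac{\|B_{21}S_V+\sigma g_2\|_F^2}{\sigma^2p}
&=(1-\epsilon)\Bigl[1+(1-\beta)\Bigl(2-\frac{2\tr S_V}{p}\Bigr)\Bigr]+o(1)\\
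&\le1+o(1).
\end{align*}
The upper right block obeys the same bound.

For the upper left block, $\|H_{11}-cI\|_F^2/p=c^2+\epsilon+o(1)$ and
\[
\frac{\|cS_V+\sigma g_1-\lambda S_U\|_F^2}{p}=(\lambda-c)^2+2\lambda cd+\sigma^2\epsilon+o(1).
\]
The same formula holds for $cS_U+\sigma h_1-\lambda S_V$. The square subtracted in \eqref{eq:residual} equals $(\lambda-c+cd)^2+o(1)$, which is at least $(\lambda-c)^2+o(1)$. These terms together contribute at most
\[
c^2+3\epsilon+\frac{(\lambda-c)^2+4\lambda cd}{\sigma^2}+o(1).
\]
Adding the four contributions and using the bound on $d$ in \eqref{eq:gram}, the right side of \eqref{eq:cost} is at most $J+o(1)$.

\emph{Part three} [proof of \eqref{eq:feasible}]: Reorder the coordinates of $\widetilde B$ so that the $2p$ coordinates of the upper left block come first. Then
\[
wI-\widetilde B=\begin{pmatrix}wI-c\widetilde{I_p}&-C^T\\-C&wI-\widetilde W\end{pmatrix},
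\qquad C(x,y)=(B_{21}y,\ B_{12}^Tx)\quad\text{for }x,y\in\R^p .
\]
Let $R=(wI-\widetilde W)^{-1}$. We have $0\prec R\preceq(w-\ell)^{-1}I$, and the quarter-circle law gives $\tr R/(2s)\le\gamma+o(1)$.

We claim that $\|C^TRC\|\le\theta+o(1)$. Condition on $W=\sum_ix_ia_ib_i^T$, written in its singular value decomposition. The eigenvectors of $\widetilde W$ are $(a_i,\pm b_i)/\sqrt2$, with eigenvalues $\pm x_i$. Hence
\[
C^TRC=F_+^TE_+F_++F_-^TE_-F_-,\qquad E_\pm=\operatorname{diag}\Bigl(\frac1{2(w\mp x_i)}\Bigr),
\]
where the $i$-th row of $F_\pm$ is $(\pm b_i^TB_{12}^T,\ a_i^TB_{21})$. Each of $F_+$ and $F_-$ is an $(s-p)\times2p$ matrix with independent $\cN(0,\beta/s)$ entries. Chevet's inequality \cite{Gor85} states that
\[
\E\|E_\pm^{1/2}F_\pm\|\le\sqrt{\beta/s}\,\Bigl(\sqrt{\tr E_\pm}+\sqrt{2p\|E_\pm\|}\Bigr),
\]
and these norms are within $o(1)$ of their means. Here $\tr E_++\tr E_-=\frac12\tr R$, $2\|E_+\|\le1/(w-\ell)$ and $2\|E_-\|\le1/w$. The triangle inequality in $\R^2$ yields
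\[
\|C^TRC\|^{1/2}\le\bigl(\|E_+^{1/2}F_+\|^2+\|E_-^{1/2}F_-\|^2\bigr)^{1/2}\le\sqrt\beta\Bigl(\sqrt\gamma+\sqrt{\frac\epsilon{w-\ell}+\frac\epsilon w}\Bigr)+o(1),
\]
which proves the claim.

The Schur complement $Q=wI-c\widetilde{I_p}-C^TRC$ therefore satisfies $Q\succeq(w-c-\theta-o(1))I$. By \eqref{eq:conditions} it is positive definite, so $\|B\|<w$. Block inversion gives
\[
\tr(wI-\widetilde B)^{-1}=\tr R+\tr\bigl[Q^{-1}(I+C^TR^2C)\bigr].
\]
Since $C^TR^2C\preceq C^TRC/(w-\ell)$, we conclude that
\[
\gamma_B(w)\le\gamma+\frac{\epsilon}{w-c-\theta}\Bigl(1+\frac\theta{w-\ell}\Bigr)+o(1).
\]
The singular values of $B^\uparrow$ are those of $B$, each repeated $t$ times, together with zeros. Thus $\|B^\uparrow\|<w$ and $\gamma_{B^\uparrow}(w)\le\gamma_B(w)$. The matrix $B$ depends on $G$ only through $\cP_TG$, so Lemma \ref{lem:edge} and the second inequality in \eqref{eq:conditions} give \eqref{eq:feasible}. \qed

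\subsection{Proof of Theorem \ref{thm:rankone}}\label{sec:octproof}

For a unit vector $y\in\R^8$ the map $b\mapsto L_by$ is an isometry of $\R^8$. Hence for each unit vector $x\in\R^8$ there is a unique $b$ with $L_by=x$. This $b$ is a unit vector, so $L_b$ is orthogonal. If $x,y\in\R^n$ have no zero block, let $\Lambda(x,y)\in\cE_0$ be the orthogonal matrix that sends each normalized block of $y$ to the corresponding normalized block of $x$.

\begin{lemma}\label{lem:layer}
Let $x,y\in\R^n$ be fixed unit vectors, let $O,O'$ be independent Haar orthogonal matrices, and put $B=O^T\Lambda(Ox,O'y)O'$ and $\eta=1225\pi/4096$.
\begin{enumerate}
\item For fixed unit vectors $a,b$ we have $a^TBb=\eta\langle a,x\rangle\langle b,y\rangle+o(1)$, at a rate that does not depend on $a,b,x,y$.
\item The matrix $B$ can be coupled with a Haar orthogonal matrix so that their difference has rank at most one.
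\end{enumerate}
\end{lemma}

\begin{proof}
The number $x^TBy$ is the sum over blocks of the products of the block norms of $Ox$ and $O'y$, which are independent uniform unit vectors. By the law of large numbers it converges in probability to $(\E\chi_8)^2/8$. This equals $\eta$, because $\E\chi_8=35\sqrt{2\pi}/32$.

The law of $B$ is invariant under $B\mapsto P^TBQ$ for orthogonal $P,Q$ with $Px=x$ and $Qy=y$, as one sees by replacing $(O,O')$ with $(OP,O'Q)$. Consequently $\E(a^TBb)^2\le1/(n-1)$ whenever $a\perp x$ or $b\perp y$. Decomposing $a$ along $x$ and $b$ along $y$ proves the first claim.

For the second claim, let $\Omega$ be an independent Haar orthogonal matrix and let $S$ be the reflection that exchanges $\Omega y$ and $y$. Then $S\Omega$ fixes $y$, so $BS\Omega$ has the law of $B$. It differs from the Haar matrix $B\Omega$ by a matrix of rank at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rankone}]
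Write $u=U$ and $v=V$. We construct $B_j\in O_j^T\cE_0O_j'$ successively for $j=1,2,3$. Put $M_j=G+B_1+\dots+B_j$ and
\[
c_j=u^TM_jv,\qquad g_j=M_jv-c_ju,\qquad h_j=M_j^Tu-c_jv ,
\]
so that $g_j\perp u$ and $h_j\perp v$. Given the first $j-1$ matrices, define
\[
x_j=\frac{4u-g_{j-1}/\|g_{j-1}\|}{\sqrt{17}},\qquad
y_j=\frac{4v-h_{j-1}/\|h_{j-1}\|}{\sqrt{17}},\qquad
B_j=O_j^T\Lambda(O_jx_j,O_j'y_j)O_j' .
\]
Let $\Delta=16\eta/17=1225\pi/4352=0.88429\ldots$. Lemma \ref{lem:layer}, applied conditionally on $u,v,G$ and the earlier rotations, gives
\[
u^TB_jv=\Delta+o(1),\qquad\langle g_{j-1},B_jv\rangle=-\tfrac14\Delta\|g_{j-1}\|+o(1),
\]
and likewise for $\langle h_{j-1},B_j^Tu\rangle$. Since $B_j$ is orthogonal, the component of $B_jv$ orthogonal to $u$ has squared norm $1-\Delta^2+o(1)$, as does the component of $B_j^Tu$ orthogonal to $v$. By induction, $c_j=j\Delta+o(1)$, and both $\|g_j\|^2$ and $\|h_j\|^2$ equal $e_j+o(1)$, where
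\[
e_0=1,\qquad e_j=e_{j-1}-\tfrac12\Delta\sqrt{e_{j-1}}+1-\Delta^2 .
\]
This gives $e_1=0.7758\ldots$, $e_2=0.6044\ldots$ and $e_3=0.4787\ldots$.

Let $B=B_1+B_2+B_3\in\cE$, so that $\|B\|\le3$. By successive use of the second part of Lemma \ref{lem:layer}, $B$ can be coupled with a sum of three independent Haar orthogonal matrices so that the difference has rank at most three. Such a difference does not affect the limiting singular value distribution. Independent Haar orthogonal matrices are asymptotically free \cite{CS}, so the symmetrized limiting distribution is the spectral measure of the $3$-regular tree \cite{Kes}. Its Stieltjes transform gives, for every fixed $w>3$,
\[
\gamma_B(w)=\frac{4}{w+3\sqrt{w^2-8}}+o(1).
\]
As $w\downarrow3$, the sum of $w$ and this limit tends to $11/3$. Put $\lambda=3.667>11/3$. The matrix $B$ depends on $G$ only through $Gv$ and $G^Tu$, so Lemma \ref{lem:edge} with $\sigma=1$ shows that $\|\cP_{T^\perp}M_3\|\le\lambda$ with probability tending to one.

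On this event the matrix $G'=G-(\cP_TM_3-\lambda uv^T)$ satisfies $G'+B\in\cK$. Hence
\[
\frac{D^2}{n}\le(\lambda-c_3)^2+\|g_3\|^2+\|h_3\|^2=(\lambda-3\Delta)^2+2e_3+o(1).
\]
The constant on the right is less than $1.029+0.958=1.987$. Thus, for $(u,v,\cE)$ outside a set of vanishing probability, $D^2\le1.99\,n$ with conditional probability at least $1/2$. Proposition \ref{prop:gordon} with $k=2n$ gives recovery with probability tending to one, and $\dim\cE+k\le5n$.
\end{proof}

\end{document}
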